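# Deriving the loss and revival of long-range phase coherence after speckle quenches in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an optical speckle potential is switched on, a Bose-Einstein condensate loses its phase coherence before its density reacts. When the speckle is switched off, coherence returns long after the density has relaxed. These observations have been described by scaling estimates and simulations, while perturbation theory in three dimensions predicts a steady state with a finite loss of condensate. Here, we solve both quenches of the three-dimensional Gross-Pitaevskii equation for speckle grains that are large compared with the healing length. The solution holds to all orders in the imprinted phase, and we prove an error bound that is independent of the volume. We find that the coherent fraction has no steady state in this limit. It decays as $t^{-\theta}$ with $\theta=(\langle V\rangle\eta/2\hbar c)^2$, where $\langle V\rangle$ is the disorder strength, $\eta$ the grain size and $c$ the speed of sound. The same decay follows the removal of the speckle. If phonons are damped at the rate $\kappa ck$, coherence across a distance $r$ revives after a time proportional to $r$, and the coherent fraction of an infinite gas saturates at $\kappa^{\theta/(1-\kappa^2)}<1$. A slow revival therefore requires neither vortices nor turbulence.

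---

A superfluid is described by a macroscopic wave function

$$\psi=\sqrt n\,e^{i\phi},\tag{1}$$

whose density $n$ and phase $\phi$ need not relax together. Nagler, Barbosa, Koch, Orso and Widera showed this by quenching a speckle potential acting on a molecular Bose-Einstein condensate (BEC) [1]. After a quench into disorder, coherence was lost about ten times faster than the density responded. After a quench out of disorder, it returned about a hundred times more slowly. They estimated the loss time as $\hbar/\langle V\rangle$ and suggested long-lived vortices or turbulence as the cause of the slow revival. Disorder quenches have also been studied experimentally in Fermi superfluids [2] and optical lattices [3].

Analytical theory distinguishes sharply between dimensions. A disorder quench produces exponentially decaying correlations in one dimension [4] and algebraic order inside a light cone in two [5]. In three dimensions, the theory of Radonjić, Pelster and Lima [6,7] works to second order in the disorder and yields a stationary condensate deformation. It was evaluated for potentials with a bounded power spectrum. The spectrum of a three-dimensional laser speckle, however, is known to diverge as $1/k$ at small wave numbers [8].

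Here, we show that this divergence removes the steady state and makes the revival time grow with distance. We obtain the full coherence function for both quenches, with the true non-Gaussian statistics of the speckle, and bound its deviation from the nonlinear dynamics.

We consider a homogeneous BEC of particles of mass $m$, with chemical potential $\mu=mc^2$ and healing length $\xi$, in a periodic box of side $L$. The potential is $V=\langle V\rangle|E|^2$, where $E$ is a circular complex Gaussian field [9]. For $L\to\infty$,

$$\langle E^*(\mathbf x)E(\mathbf x+\mathbf r)\rangle=\int d\Omega\,P(\mathbf e)\,e^{ik_L\mathbf e\cdot\mathbf r}.\tag{2}$$

Here $k_L$ is the laser wave number and $P$ is the normalized distribution of propagation directions $\mathbf e$. We allow any $P$ that is Lipschitz continuous apart from a jump at a circular aperture edge. The grain size is defined through the coherence area, $\pi\eta^2=(2\pi/k_L)^2\int d\Omega\,P^2$. For a narrow Gaussian $P$, it is the transverse $1/e$ correlation length used in Ref. [1].

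## Density and phase dynamics

We measure lengths in units of $\eta$, times in units of $\eta/c$ and the density in units of its mean. Formulas containing $\hbar$ or $c$ are in physical units. The parameters are

$$\epsilon=\frac{\langle V\rangle}{\mu},\qquad h=\frac{\hbar}{mc\eta}=\frac{\sqrt2\,\xi}{\eta},\qquad \lambda=\frac\epsilon h=\frac{\langle V\rangle\eta}{\hbar c},\tag{3}$$

with $0<\epsilon,h\le1$. The ratio $\lambda$ is the phase imprinted while sound crosses one grain, and it may have any size. An overline denotes the average over the box. Brackets denote the average over both box and disorder, and $\|X\|_p=\langle|X|^p\rangle^{1/p}$.

With $U=|E|^2-\overline{|E|^2}$, the Gross-Pitaevskii (GP) equation reads

$$ih\,\partial_t\psi=\Big[-\frac{h^2}2\nabla^2+|\psi|^2-1+s\epsilon U+V_d\Big]\psi .\tag{4}$$

For a quench into disorder, $s=1$ and $\psi(0)=1$. For a quench out of disorder, $s=0$ and $\psi(0)$ is the positive GP ground state in the speckle.

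The term $V_d=2\kappa|\nabla|^{-1}\partial_tn$, cut off at large wave numbers, describes number-conserving collisions with a thermal cloud [10]. It damps phonons at the rate $\kappa ck$, which is linear in $k$ like Landau damping [11]. We take $0\le\kappa<1$, so that $\kappa=0$ is the ordinary GP equation.

We follow the density contrast, the coherence function and the coherent (zero-momentum) fraction:

$$\sigma(t)=\|n-1\|_2,\qquad g(\mathbf r,t)=\langle\psi^*(\mathbf x)\psi(\mathbf x+\mathbf r)\rangle,\qquad f(t)=\langle|\overline\psi|^2\rangle .$$

The quantity $1-f$ corresponds to the condensate deformation of Refs. [6,7].

Both quenches launch sound waves. With $\beta=\sqrt{1-\kappa^2}$, define

$$w_t(k)=e^{-\kappa kt}\,\frac{\sin\beta kt}{\beta k},\qquad d_t(k)=\partial_tw_t+2\kappa k\,w_t.\tag{5}$$

We introduce two fields through their Fourier components:

$$\begin{aligned}u_{\mathbf k}&=-w_tU_{\mathbf k},&\rho_{\mathbf k}&=-(1-d_t)U_{\mathbf k}&&\text{(into disorder)},\\ u_{\mathbf k}&=+w_tU_{\mathbf k},&\rho_{\mathbf k}&=-d_tU_{\mathbf k}&&\text{(out of disorder)}.\end{aligned}\tag{6}$$

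Our first result is that these fields determine the solution of the nonlinear equation, including its phase. For all $L\ge1$ and $0\le t\le\epsilon^{-1/2}$,

$$\|n-1-\epsilon\rho\|_2\le C\epsilon(\epsilon+h)(t+t_*),\tag{7}$$

$$\|\psi-e^{i\lambda u}\|_2\le C\,Y(t),\qquad Y(t)=\epsilon(1+\lambda)(t+t_*)^2.\tag{8}$$

Here $t_*=h$ for the quench into disorder and $t_*=1$ for the quench out of it. Throughout, $C$ denotes constants that depend only on $P$ and the fixed cutoff. All proofs are given in Materials and Methods.

The speckle average can then be done exactly. Let $\mathbf k=k_L(\mathbf e'-\mathbf e)$, and let $W$ and $M$ be the integral operators on $L^2(P\,d\Omega)$ with kernels

$$W(\mathbf e,\mathbf e')=w_t(k),\qquad M(\mathbf e,\mathbf e')=2i\sin(\mathbf k\cdot\mathbf r/2)\,w_t(k).$$

Define the Fredholm determinants

$$F(t)=\frac1{\det(1+\lambda^2W^2)},\qquad G(\mathbf r,t)=\frac1{\sqrt{\det(1+\lambda^2M^2)}}.\tag{9}$$

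For both quenches, every $\mathbf r$ and the same range of times,

$$\limsup_{L\to\infty}\big(|f-F|+|g-G|\big)\le C\,Y(t).\tag{10}$$

Equation (9) is thus exact for $\xi/\eta\to0$ at any fixed $\lambda$. It holds in the window $t\ll\epsilon^{-1/2}$, which grows without bound in this limit. The long-time laws below are properties of $F$ and $G$, so they refer to this order of limits.

The long-time behavior is set by the distribution $kS(k)\,dk$ of $k=k_L|\mathbf e'-\mathbf e|$, with both directions drawn from $P$. The wave vectors of monochromatic light lie on a sphere. Small differences between them are therefore as frequent as in a plane, and

$$S(k)=\tfrac12+O(k)\tag{11}$$

for every aperture. A three-dimensional potential with a bounded spectrum has $S(k)=O(k)$ instead.

## Quenches into disorder

We begin with a large imprinted phase. For $\lambda\to\infty$ at fixed $\langle V\rangle t/\hbar$, the error in Eq. (10) vanishes even if $\langle V\rangle=\mu$. We obtain

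$$f(t)\to\frac1{1+(\langle V\rangle t/\hbar)^2}.\tag{12}$$

This is the result expected from pure phase imprinting. It establishes the estimate $\hbar/\langle V\rangle$ of Ref. [1] as the half-life of $f$, with prefactor one.

Equation (7) gives $\sigma\le C\epsilon(t+h)$ for $t\le1$. The density therefore needs a time at least of order $\eta/c$ to reach a contrast of order $\epsilon$. The ratio of the two response times grows at least in proportion to $\lambda$.

At finite $\lambda$, sound propagation competes with the imprint. For $\kappa=0$ and every $\lambda>0$, we find

$$F(t)=\Big(\frac{t_0}t\Big)^{\theta}\,[1+o(1)]\quad(t\to\infty),\qquad \theta=\frac{\lambda^2}4=\Big(\frac{\langle V\rangle\eta}{2\hbar c}\Big)^2.\tag{13}$$

The time $t_0$ depends only on $P$ and is given in Eq. (26). For a narrow Gaussian aperture it is about $0.19\,\eta/c$. The coherence function obeys

$$\ln G(\mathbf r,t)=-\theta\ln\min(r,t)+O(1),\tag{14}$$

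uniformly for $r,t\ge1$ and in all directions, including that of the beam.

The three-dimensional gas thus trades long-range order for algebraic order inside the sound cone. The exponent equals the one found in Ref. [5] for a two-dimensional gas, if the disorder strength there is identified with $\pi\eta^2\langle V\rangle^2$. The loss is purely dynamical, since the ground state in the same speckle has $f\ge1-4\epsilon^2$.

The scaling $\hbar/\langle V\rangle$ of the half-life fails for weak disorder. For $\lambda\to0$, the half-life of $F$ is

$$\tau_{1/2}^{\rm on}=t_0\,2^{1/\theta}\,[1+o(1)],\tag{15}$$

which is exponentially long in $1/\langle V\rangle^2$. Equation (9) describes the whole crossover between Eqs. (12) and (15).

As a check, inserting the speckle spectrum into the general second-order formula of Ref. [6] gives

$$1-f=\lambda^2\int dk\,kS(k)\frac{\sin^2\omega_kt}{\omega_k^2}+O(\epsilon^2),\qquad \omega_k=k\sqrt{1+h^2k^2/4}.$$

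This grows as $\theta\ln t$ for every $h$, and Eq. (13) is its resummation.

## Quenches out of disorder

By Eq. (6), removing the speckle produces the same phase pattern as applying it, with the opposite sign. The initial density modulation acts through the interaction as a potential $-V$. Both quenches therefore have the same $F$ and $G$.

In particular, the gas is coherent when the speckle is switched off and loses its coherence afterwards. Without damping, this loss follows Eqs. (13) and (14). The density contrast meanwhile settles at $1/\sqrt2$ of its initial value, on a time scale that does not depend on the disorder strength. This agrees qualitatively with Ref. [1], where the density relaxed to a nonzero contrast and the undamped simulations showed no long-range coherence.

For $\kappa>0$, the contrast $\epsilon\|\rho\|_2$ decays to zero as $1/t$, on a time scale independent of the system size. The coherent fraction nevertheless does not recover:

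$$\lim_{t\to\infty}F(t)=\kappa^{\theta/(1-\kappa^2)}<1.\tag{16}$$

At time $t$, the modes with $k\gtrsim1/t$ have built up their phase, and those with $k\gtrsim1/\kappa t$ have been damped. By Eq. (11), every octave in between contributes equally to the phase variance. This band moves to longer wavelengths but keeps its weight.

Coherence across a finite distance returns once the band has moved beyond that distance. For $t\to\infty$ with $\mathbf r/t$ bounded,

$$-\ln G=\frac\theta{\beta^2}\left[\ell\Big(\frac{r_\perp}{2\kappa t}\Big)-\operatorname{Re}\ell\Big(\frac{r_\perp}{2(\kappa+i\beta)t}\Big)\right]_P+o(1),\qquad \ell(z)=\ln\frac{1+\sqrt{1+z^2}}2.\tag{17}$$

Here $r_\perp=|\mathbf r\times\mathbf e|$, and $[\cdot]_P$ is the normalized average over $\mathbf e$ with weight $P^2$. The resulting $G$ goes from the plateau (16) at $t\ll r$ to unity at $t\gg r/\kappa$.

For weak damping, a narrow aperture and $\mathbf r$ transverse to the beam, Eq. (17) reduces to

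$$G=\left[\frac2{1+\sqrt{1+(r/2\kappa ct)^2}}\right]^\theta,\qquad \tau^{\rm off}_{1/2}=\frac{r}{4\kappa c\sqrt{2^{1/\theta}(2^{1/\theta}-1)}},\tag{18}$$

where $\tau_{1/2}^{\rm off}$ is the time at which $G$ has returned to $1/2$.

The ratio of the revival time to the density relaxation time therefore grows in proportion to $r/\eta$ and has no upper bound. This is a consequence of the speckle correlations. For a bounded spectrum, the phase variance $\lambda^2\int dk\,kS\,w_t^2$ tends to zero, and coherence returns at all distances together.

At the center of the cloud of Ref. [1], $c\approx13.5$ mm/s, $\eta/c\approx56$ µs and $h\approx0.5$. For $\langle V\rangle=\mu$, this gives $\theta\approx0.9$ and $\hbar/\langle V\rangle\approx29$ µs. Across the long axis, $r\approx270$ µm, Eq. (18) gives $\tau^{\rm off}_{1/2}\approx3\ \text{ms}/\kappa$. This far exceeds the measured density half-life of 250 µs. These numbers only indicate scales, because that cloud is trapped and its $h$ is not small.

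## Conclusions

We have derived closed laws for the loss and revival of coherence after speckle quenches, with a volume-independent bound on their deviation from the GP dynamics. A laser speckle dephases a three-dimensional BEC in the way that short-range disorder dephases a two-dimensional one. Without damping, the coherent fraction decays algebraically after either quench. With damping linear in $k$, it saturates below one, and the revival time is proportional to the distance probed.

The proofs cover a homogeneous mean-field gas without thermal noise, at times for which $Y(t)$ is small. They do not exclude vortices at stronger disorder or later times. They concern the coherence function itself, whereas Ref. [1] infers coherence from the expansion of the cloud. Interferometry in a box trap could test the exponent (13), which has no free parameter, as well as the equality of $G$ for the two quenches.

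## Materials and Methods

### Model and basic bounds

**Speckle in a box.** Let $\mathbf q(\mathbf e)$ be the reciprocal lattice vector nearest to $k_L\mathbf e$, and let $p_{\mathbf q}$ be the total weight of the directions assigned to $\mathbf q$. We set

$$E=\sum_{\mathbf q}\sqrt{p_{\mathbf q}}\,\zeta_{\mathbf q}e^{i\mathbf q\cdot\mathbf x}$$

with independent standard complex Gaussians $\zeta_{\mathbf q}$. Then $p_{\mathbf q}\le C/L^2$ and $\|U\|_2\le1$. All wave numbers in $E$ and $U$ lie below some $\Lambda$ that is independent of $L\ge1$.

Fix a real radial function $K$ whose Fourier transform is smooth and compactly supported, with $0\le\hat K\le1$ and $\hat K=1$ for $k\le\Lambda$. With the current $\mathbf j=h\operatorname{Im}\psi^*\nabla\psi$ and $\partial_tn=-\nabla\cdot\mathbf j$, the damping term is

$$V_d=-2\kappa|\nabla|^{-1}K*\nabla\cdot\mathbf j .$$

Thus $\nabla V_d=B\mathbf j$, where $B$ is the bounded nonnegative operator with symbol $2\kappa\hat K\,\mathbf k\mathbf k^T/k$.

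**Energy.** The mass is conserved, and the energy

$$\mathcal E_s=\tfrac12\,\overline{h^2|\nabla\psi|^2+(n-1+s\epsilon U)^2}$$

obeys $\dot{\mathcal E}_s=-\overline{\mathbf j\cdot B\mathbf j}\le0$. The defocusing cubic equation on the three-torus has global smooth solutions for smooth data [12]. The potentials $U$ and $V_d$ do not alter this, since they have finitely many Fourier components and those of $V_d$ are bounded by the mass and energy.

Both initial states satisfy $\mathcal E_1\le\mathcal E_1[\psi=1]=\epsilon^2\overline{U^2}/2$. The decrease of $\mathcal E_s$ and the triangle inequality then give

$$\sigma(t)\le2\epsilon\tag{19}$$

for both quenches. Since $|\sqrt n-1|\le|n-1|$, the ground state obeys $\|\psi-1\|_2\le2\epsilon$, and hence $f\ge1-4\epsilon^2$.

**Sound fields.** The fields (6) solve

$$\partial_t\rho+\nabla^2u=0,\qquad\partial_tu+\rho+sU+2\kappa|\nabla|u=0.\tag{20}$$

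The quantity $\dot w^2+k^2w^2$ starts at one and does not increase. Hence $|\dot w|\le1$, $|w|\le\min(t,1/k)$ and $|d|\le3$. From $\dot d=-k^2w$ we also get $|1-d|\le k^2t^2/2$.

All these fields are statistically homogeneous quadratic forms in Gaussian variables. For such forms, $\|X\|_p\le(p-1)\|X\|_2$ when $2\le p<\infty$ [13]. With $\tau=\min(t,1)$, it follows that

$$\|\nabla u\|_p\le C\tau,\qquad\|\rho\|_p+\|\partial_t\nabla u\|_p\le C.\tag{21}$$

Spatial derivatives obey the same bounds, because $k\le\Lambda$. Only finitely many derivatives and values of $p$ are needed below.

### Control of the density

We use the modulated-energy method [14]. The linear-wave regime of the GP equation was analyzed in Ref. [15] for perturbations of finite total energy. Here the perturbation is extensive and has no volume-independent pointwise bound, and we also need the phase itself.

**Bounded reference flow.** We replace the velocity $\mathbf v_0=\epsilon\nabla u=K*\mathbf v_0$ by

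$$\mathbf v=\sqrt\epsilon\,K*\sin(\sqrt\epsilon\,\nabla u),$$

where the sine acts on each component. This field and its derivatives are bounded by $C\sqrt\epsilon$ pointwise and by $C\epsilon\tau$ in $\|\cdot\|_p$. Define

$$\mathbf Q=\partial_t(\mathbf v-\mathbf v_0)+(\mathbf v\cdot\nabla)\mathbf v,\qquad\mathbf R=\mathbf v-\mathbf v_0+\epsilon\rho\mathbf v.$$

From $|\sin x-x|\le|x|^3/6$, $|\cos x-1|\le x^2/2$, Hölder's inequality and Eq. (21),

$$\|\mathbf Q\|_4\le C\epsilon^2,\qquad\|\mathbf R\|_2+\|\nabla\cdot\mathbf R\|_2\le C\epsilon^2\tau.$$

**Energy of the deviation.** Let

$$D=h\nabla-i\mathbf v,\qquad\delta=n-1-\epsilon\rho,\qquad\mathbf J=\mathbf j-n\mathbf v=\operatorname{Im}\psi^*D\psi,$$

and set $H=\frac12\langle|D\psi|^2+\delta^2\rangle$. With $\Phi=n-1+s\epsilon U+V_d$, Eq. (4) implies

$$\partial_tj_b=-h^2\partial_a\operatorname{Re}(\partial_a\psi^*\partial_b\psi)+\tfrac{h^2}4\partial_b\nabla^2n-n\,\partial_b\Phi,\qquad \tfrac{d}{dt}\tfrac{h^2}2\langle|\nabla\psi|^2\rangle=-\langle\mathbf j\cdot\nabla\Phi\rangle.$$

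We also use the identity

$$T_{ab}\equiv\operatorname{Re}[(D_a\psi)^*D_b\psi]=h^2\operatorname{Re}(\partial_a\psi^*\partial_b\psi)-v_aj_b-v_bj_a+nv_av_b.$$

Differentiating its trace in time and integrating by parts gives

$$\tfrac d{dt}\tfrac12\langle|D\psi|^2\rangle=-\langle\mathbf J\cdot[\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v+\nabla\Phi]\rangle-\langle T_{ab}\partial_av_b\rangle+\tfrac{h^2}4\langle n\nabla^2\nabla\cdot\mathbf v\rangle.$$

Equation (20) yields

$$\nabla\Phi=\nabla\delta-\partial_t\mathbf v_0+B(\mathbf j-\mathbf v_0),\qquad\partial_t\delta=-\nabla\cdot(\mathbf j-\mathbf v_0),$$

where $\mathbf j-\mathbf v_0=\mathbf J+\delta\,\mathbf v+\mathbf R$. The terms $\langle\mathbf J\cdot\nabla\delta\rangle$ cancel in $\dot H$, leaving

$$\begin{aligned}\dot H={}&-\langle T_{ab}\partial_av_b+\tfrac12\delta^2\nabla\cdot\mathbf v\rangle-\langle\mathbf J\cdot\mathbf Q+\delta\,\nabla\cdot\mathbf R\rangle\\&-\langle\mathbf J\cdot B(\mathbf J+\delta\,\mathbf v+\mathbf R)\rangle+\tfrac{h^2}4\langle(\delta+\epsilon\rho)\nabla^2\nabla\cdot\mathbf v\rangle.\end{aligned}\tag{22}$$

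The four terms are bounded from above as follows.

1. The first is at most $C\sqrt\epsilon\,H$, by the pointwise bound on $\nabla\mathbf v$.
2. The second is at most $C\epsilon^2\sqrt H$, since $\|\mathbf J\|_{4/3}\le\|n\|_2^{1/2}\|D\psi\|_2$ and $\|n\|_2\le3$ by Eq. (19).
3. Since $B\ge0$, completing the square bounds the third by $\frac14\|B\|\,\|\delta\,\mathbf v+\mathbf R\|_2^2\le C(\epsilon H+\epsilon^4\tau^2)$.
4. The fourth is at most $Ch^2(\epsilon\sqrt H+\epsilon^2\tau)$.

With $\nu=\epsilon(\epsilon+h)$, we obtain $\dot H\le C(\sqrt\epsilon H+\nu\sqrt H+\nu^2t)$. Therefore $Z=\sqrt{H+\nu^2t^2}$ obeys $\dot Z\le C(\sqrt\epsilon Z+\nu)$.

**Initial values.** For the quench into disorder, $H(0)=0$. For the quench out of disorder, $H(0)=\langle\min\mathcal E_1\rangle$. The normalized trial state $(1-\epsilon U/2)/(1+\epsilon^2\overline{U^2}/4)^{1/2}$ has kinetic energy at most $h^2\epsilon^2\overline{|\nabla U|^2}/8$, and its density satisfies

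$$|n-1+\epsilon U|\le\tfrac{\epsilon^2}4\big|U^2-\overline{U^2}+\epsilon U\,\overline{U^2}\big|.$$

Hence $H(0)\le C\nu^2$. In both cases, Gronwall's inequality gives

$$\sqrt H\le C\nu(t+t_*)\qquad\text{for }t\le\epsilon^{-1/2}.\tag{23}$$

This proves Eq. (7).

### Control of the phase

Let $\chi=\psi e^{-i\lambda u}$ and $A=\|\chi-1\|_2$. Mass conservation gives $A^2=2-2\operatorname{Re}\langle\chi\rangle$. We use Eqs. (4) and (20) and move the Laplacian onto $e^{-i\lambda u}$:

$$\frac{d\langle\chi\rangle}{dt}=\frac\epsilon2\langle\chi\nabla^2u\rangle-\frac{i\lambda\epsilon}2\langle\chi|\nabla u|^2\rangle-\frac ih\langle\chi(\delta+\Xi)\rangle,\tag{24}$$

where $\Xi=-2\kappa|\nabla|^{-1}K*\nabla\cdot(\mathbf j-\mathbf v_0)$.

The real part of the right side vanishes if $\chi$ is replaced by one. We may therefore replace $\chi$ by $\chi-1$ there. Since $\nu/h=\epsilon(1+\lambda)$, Eq. (23) reads $\sqrt H\le Ch\dot Y$. Together with Eq. (21), this bounds all terms without $\Xi$ by $CA\dot Y$.

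The operator that defines $\Xi$ consists of Riesz transforms and a convolution with $K$. Periodic Riesz transforms are bounded on $L^p$ for $1<p<\infty$ [16], with a norm that is independent of $L$ by scaling. Split $\mathbf j-\mathbf v_0=\mathbf X_1+\mathbf X_2$, where $\mathbf X_2$ equals $\mathbf J$ on the set $n>4$ and vanishes elsewhere. On that set $n\le\frac43(n-1)$, while off it $|\psi|\le2$. Consequently,

$$\|\mathbf X_1\|_2\le Ch\dot Y,\qquad\|\mathbf X_2\|_{4/3}\le C\sqrt\sigma\,h\dot Y,\qquad\|\chi-1\|_4^4\le9A^2+C\sigma^2.$$

Hölder's inequality now gives $|\langle(\chi-1)\Xi\rangle|/h\le C(A+\sigma)\dot Y$.

Finally, $\sigma\le CY$. For the quench out of disorder, this follows from Eq. (19). For the quench into disorder, it follows from $\|\rho\|_2\le Ct^2$ and Eq. (7), whose right side equals $C\epsilon h(1+\lambda)(t+h)$. Collecting terms,

$$\frac d{dt}(A^2+Y^2)\le C\sqrt{A^2+Y^2}\;\dot Y.$$

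Since $A(0)\le\sigma(0)\le CY(0)$, integration gives $A\le CY$. This is Eq. (8).

### Average over the speckle

By Eq. (8) and the Cauchy-Schwarz inequality, replacing $\psi$ by $e^{i\lambda u}$ changes $f$ and $g$ by at most $2A$. Both are insensitive to a spatial constant in $u$, so we may use

$$u=\mp\sum_{\mathbf q,\mathbf q'}\sqrt{p_{\mathbf q}p_{\mathbf q'}}\;\zeta_{\mathbf q}^*\zeta_{\mathbf q'}\,w_t(|\mathbf q'-\mathbf q|)\,e^{i(\mathbf q'-\mathbf q)\cdot\mathbf x},\qquad w_t(0)=t.$$

Thus $u(0)=\mp\zeta^\dagger W_L\zeta$ and $u(\mathbf r/2)-u(-\mathbf r/2)=\mp\zeta^\dagger M_L\zeta$, with Hermitian matrices $W_L$ and $M_L$. For any Hermitian $X$, Gaussian integration gives $\langle e^{i\lambda\zeta^\dagger X\zeta}\rangle=1/\det(1-i\lambda X)$.

The matrix $M_L$ is purely imaginary, so its spectrum is symmetric about zero. The coherence function of $e^{i\lambda u}$ is therefore $\det(1+\lambda^2M_L^2)^{-1/2}$. Likewise, $z=\overline{e^{i\lambda u}}$ satisfies $|\langle z\rangle|^2=1/\det(1+\lambda^2W_L^2)$.

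To obtain $\langle|z|^2\rangle$, we use the Gaussian Poincaré inequality [13],

$$\operatorname{Var}z\le\sum_{\mathbf q}\big\langle|\partial z/\partial\zeta_{\mathbf q}|^2+|\partial z/\partial\zeta^*_{\mathbf q}|^2\big\rangle.$$

The second derivative in this sum is

$$\frac{\partial z}{\partial\zeta_{\mathbf q}^*}=\mp i\lambda\sqrt{p_{\mathbf q}}\;\overline{e^{-i\mathbf q\cdot\mathbf x}E\;w_t(|\nabla|)e^{i\lambda u}},$$

and the first is analogous. Parseval's identity and $|w_t|\le t$ give

$$\operatorname{Var}z\le2\lambda^2t^2\,\max_{\mathbf q}p_{\mathbf q}\;\langle\max_{\mathbf x}|E|^2\rangle.$$

From $E=K*E$ we have $\max|E|^6\le CL^3\,\overline{|E|^6}$, so $\langle\max|E|^2\rangle\le CL$. Hence $\operatorname{Var}z\le C\lambda^2t^2/L\to0$.

The nonzero eigenvalues of $W_L$ and $M_L$ are those of $W$ and $M$ with $\mathbf k$ replaced by $\mathbf q(\mathbf e')-\mathbf q(\mathbf e)$. These kernels converge uniformly as $L\to\infty$. The squared operators then converge in trace norm, and the determinants converge with them. This proves Eq. (10).

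### Calculation of time scales

**Short times.** Put $t=x/\lambda$ with $\lambda\ge1$. Since $h\le1/\lambda$, the quench into disorder has $Y\le2(1+x)^2/\lambda$. As $\lambda\to\infty$, the kernel of $\lambda W$ tends uniformly to the constant $x$. The limiting operator has the single nonzero eigenvalue $x$, which gives Eq. (12).

**Reduction to the variance.** From $y-y^2/2\le\ln(1+y)\le y$ for $y\ge0$,

$$0\le\lambda^2\operatorname{Tr}W^2-\ln\det(1+\lambda^2W^2)\le\tfrac12\lambda^4\operatorname{Tr}W^4,\tag{25}$$

and the same holds for $M$. Since $M$ is the difference of two operators unitarily equivalent to $W$, we have $\operatorname{Tr}M^4\le16\operatorname{Tr}W^4$ for every $\mathbf r$.

Because $|w_t|\le1/k$, the kernel of $W^2$ is bounded by

$$C\int\frac{d\Omega''}{|\mathbf e-\mathbf e''|\,|\mathbf e''-\mathbf e'|}\le C\big(1+\big|\ln|\mathbf e-\mathbf e'|\big|\big).$$

This bound is square integrable and independent of $t$.

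For $\mathbf e'\ne\pm\mathbf e$, the kernel of $W^2$ also tends to zero as $t\to\infty$. If $\kappa>0$, this follows from dominated convergence. If $\kappa=0$, it follows from the Riemann-Lebesgue lemma, since the two distances serve as coordinates for $\mathbf e''$ on either side of the great circle through $\mathbf e$ and $\mathbf e'$. Thus $\operatorname{Tr}W^4$ is bounded and tends to zero, and only $\operatorname{Tr}W^2$ and $\operatorname{Tr}M^2$ matter at long times.

**Small wave numbers.** Describe $\mathbf e'$ by $k\le2k_L$ and the azimuth $\varphi$ about $\mathbf e$. Then $d\Omega'=k\,dk\,d\varphi/k_L^2$, so

$$S(k)=k_L^{-2}\int d\Omega\,d\varphi\,P(\mathbf e)P(\mathbf e').$$

The regularity of $P$ implies $\int d\Omega\,d\varphi\,P(\mathbf e)|P(\mathbf e')-P(\mathbf e)|\le Ck$. In our units, the definition of $\eta$ reads $\int d\Omega\,P^2=k_L^2/4\pi$, which also shows $k_L\ge1$. These two facts give Eq. (11).

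**Undamped decay.** For $\kappa=0$, $\operatorname{Tr}W^2=\int dk\,S(k)\sin^2(kt)/k$. We split $S$ into $\frac12\Theta(1-k)$ and a remainder, where $\Theta$ is the step function. The first part gives $\frac14(\ln2t+\gamma_E)+o(1)$, with $\gamma_E$ Euler's constant. The remainder divided by $k$ is integrable, so $\sin^2kt$ may be replaced there by $\frac12$. Hence $\operatorname{Tr}W^2=\frac14\ln(t/t_0)+o(1)$, with

$$-\ln t_0=\ln2+\gamma_E+\int_0^\infty\frac{dk}k\,[2S(k)-\Theta(1-k)].\tag{26}$$

With Eq. (25), this proves Eq. (13). A narrow Gaussian aperture has $S=\frac12e^{-k^2/4}$, which gives $t_0=e^{-\gamma_E/2}/4$.

The same steps give $-\ln F=\theta[\ln(t/t_0)+o(1)]$ uniformly for $\lambda\le1$. Moreover, $F\ge e^{-\lambda^2t^2}$, so the half-life diverges as $\lambda\to0$. Together these yield Eq. (15).

**Sound cone.** For any $\kappa$,

$$\tfrac12\operatorname{Tr}M^2=k_L^{-2}\int d\Omega\,d\varphi\,k\,dk\;P(\mathbf e)P(\mathbf e')\,w_t^2\,(1-\cos\mathbf k\cdot\mathbf r),\tag{27}$$

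where

$$\mathbf k\cdot\mathbf r=kr_\perp\sqrt{1-k^2/4k_L^2}\,\cos\varphi-\frac{k^2}{2k_L}\,\mathbf e\cdot\mathbf r.$$

Take $\kappa=0$ and $r_0=\min(r,t)\ge1$. Replacing $P(\mathbf e')$ by $P(\mathbf e)$ changes Eq. (27) by $O(1)$. The range $k<1/r_0$ also contributes $O(1)$, since $\sin^2(kt)(1-\cos\mathbf k\cdot\mathbf r)\le2(kr_0)^2$.

For $k>1/r_0\ge1/r$, the $\varphi$ integral of the cosine produces a Bessel function. The bound $|J_0(x)|\le x^{-1/2}$ limits its $k$ integral to $C(r/r_\perp)^{1/2}$, which is integrable over $\mathbf e$. What remains is

$$\frac12\int_{1/r_0}^{2k_L}\frac{dk}k\sin^2kt=\frac14\ln r_0+O(1),$$

where we used $t\ge r_0$. With Eq. (25), this proves Eq. (14).

**Revival.** For $\kappa>0$, substitute $y=kt$. Dominated convergence gives

$$\operatorname{Tr}W^2\to\frac1{2\beta^2}\int_0^\infty\frac{dy}y\,e^{-2\kappa y}\sin^2\beta y=\frac1{8\beta^2}\ln\Big(1+\frac{\beta^2}{\kappa^2}\Big)=\frac{\ln(1/\kappa)}{4\beta^2}.$$

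This proves Eq. (16). For bounded $\mathbf r/t$, the same substitution in Eq. (27) gives

$$\tfrac12\operatorname{Tr}M^2=\frac1{2\beta^2}\left[\int_0^\infty\frac{dy}y\,e^{-2\kappa y}\sin^2(\beta y)\,\big(1-J_0(yr_\perp/t)\big)\right]_P+o(1).$$

We write $\sin^2\beta y=\frac12(1-\operatorname{Re}e^{-2i\beta y})$ and use

$$\int_0^\infty\frac{dy}y\,e^{-ay}\,[1-J_0(by)]=\ell(b/a),\qquad\operatorname{Re}a>0,\quad b\ge0.$$

This identity holds because both sides vanish as $a\to\infty$ and have the $a$-derivative $(a^2+b^2)^{-1/2}-1/a$. Equation (17) follows. For $\kappa\to0$ at fixed $r/\kappa t$, its second term vanishes, and setting $r_\perp=r$ gives Eq. (18).

**Density relaxation.** After the quench out of disorder, $\|\rho\|_2^2\to\int dk\,kS\,d_t^2$ as $L\to\infty$, with $\int dk\,kS=1$. For $\kappa=0$, $d_t=\cos kt$, and the integral tends to $\frac12$ at long times. For $\kappa>0$, $d_t$ is an exponentially decaying function of $kt$ alone. Equation (11) then makes the integral asymptotically proportional to $t^{-2}$.
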